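\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\rot}{\mathsf{r}}
\newcommand{\z}{\mathsf{z}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\dist}{\operatorname{dist}}
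\newcommand{\p}{\partial}

\begin{document}

\title{On Menzin's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Menzin conjectured in 1906 that the monodromy of a bicycle of length $\ell$ along a Jordan curve is hyperbolic once the enclosed area exceeds $\pi\ell^2$; this is known for convex curves. We show that the conjecture is false in general and that the optimal threshold is $2\pi\ell^2$, by determining all pairs of area and monodromy that occur. Using the description of coadjoint Virasoro orbits by developing maps, we prove that Menzin's threshold is correct for close-to-convex curves, and in particular for star-shaped ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma$ be a smooth, positively oriented Jordan curve in the plane, enclosing an area $A$. A \emph{bicycle}, or hatchet planimeter, is a segment of length $\ell$ whose front end follows $\Gamma$, while its rear end can move only in the direction of the segment. One circuit of $\Gamma$ changes the direction of the segment by a diffeomorphism of the circle, the \emph{bicycle monodromy}. Foote \cite{Foo} proved that this is a M\"obius transformation. If it is hyperbolic, there are two closed rear tracks, one attracting and one repelling. If it is elliptic, there are none.

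On the basis of experiments, Menzin \cite{Men} predicted in 1906 that the rear track approaches a closed curve whenever $A>\pi\ell^2$. In its modern form, \emph{Menzin's conjecture} asserts that the monodromy is hyperbolic under this assumption. It was proved by Foote \cite{Foo} for parallelograms and by Levi and Tabachnikov \cite{LT} for convex curves. Howe, Pancia and Zakharevich \cite{HPZ} extended the convex case to surfaces of constant curvature. See \cite{FLT} for the history, and \cite{BHT} for other criteria for hyperbolicity. As far as we know, the conjecture has remained open for non-convex curves, even with $\pi$ replaced by a larger constant.

In this article we settle the conjecture. Scale the plane so that $\ell=1$. The monodromy has a natural lift $P$ to the universal cover $\widetilde{\SL}(2,\R)$, and for a Jordan curve this lift is either a rotation by an angle $0<\alpha<2\pi$, or else is parabolic or hyperbolic of translation number one. Theorem \ref{th:main} says that the combinations which occur are exactly the following:
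\[
\begin{array}{l|l}
\text{conjugacy class of }P&\text{enclosed area}\\ \hline
\text{elliptic, with angle }0<\alpha<2\pi&0<A<\alpha\\
\text{parabolic (a single class)}&0<A<2\pi\\
\text{hyperbolic, with translation length }\lambda>0&0<A<\infty.
\end{array}
\]
Thus $A\ge2\pi$ forces hyperbolic monodromy, and every smaller area is enclosed by some Jordan curve with elliptic monodromy. Menzin's conjecture fails, by a factor of exactly two.

The conjecture does hold well beyond the convex case. Following Kaplan \cite{Kap}, call $\Gamma$ \emph{close-to-convex} if each of its arcs has total signed curvature at least $-\pi$. All star-shaped curves have this property. For such curves we prove the sharp inequalities
\begin{equation}\label{eq:intro}
4\pi(A-\pi)\le
\begin{cases}
-(2\pi-\alpha)^2&\text{in the elliptic case},\\
0&\text{in the parabolic case},\\
\lambda^2&\text{in the hyperbolic case}
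\end{cases}
\end{equation}
(Theorem \ref{th:ctc}). In particular, $A>\pi$ implies that the monodromy is hyperbolic.

Our starting point is the correspondence between Hill operators and conjugacy classes in $\widetilde{\SL}(2,\R)$, given by the space of developing maps. It goes back to Goldman \cite{Gol} and Segal \cite{Seg}, and we use it in the form developed by Alekseev and Meinrenken \cite{AM}. Along a close-to-convex curve, the bicycle equation admits a transverse section, and hence reduces to a Hill operator in the manner of Drinfeld and Sokolov. An isoperimetric inequality of Topping \cite{Top1,Top2} shows that the energy is at least $4\pi(A-\pi)$ on the entire coadjoint Virasoro orbit of this operator. The orbit is determined by $P$, and evaluating the energy on its constant representative gives \eqref{eq:intro}.

For general Jordan curves we work in $\widetilde{\SL}(2,\R)$ directly. Each element of enclosed area contributes to $P$ an infinitesimal rotation about some point of the hyperbolic plane, and this yields the bound $A<\alpha$. For the converse, we attach small disks to a given domain by thin winding necks. We show that the centers of the corresponding rotations can be prescribed, subject to one inequality, while the boundary remains embedded.

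Several of our tools have earlier sources. The interpretation of the bicycle equation as a development into the hyperbolic plane is explained in \cite{FLT,BLPT}. The observation that curvature of one sign makes the holonomy of expanding loops into a timelike curve in $\widetilde{\SL}(2,\R)$ was used in three-dimensional gravity in \cite{CFGO}. The relation between the Virasoro energy and large curves in hyperbolic surfaces appears in \cite{MSY} and, in isoperimetric terms, in \cite{VWW}.

Section \ref{sec:bicycle} sets up the lifted monodromy and computes its variation. Section \ref{sec:jordan} states the classification and proves the restrictions on area and monodromy. Section \ref{sec:hill} treats close-to-convex curves. Section \ref{sec:construction}, which is independent of Section \ref{sec:hill}, constructs curves with prescribed area and monodromy.

\section{Bicycle monodromy}\label{sec:bicycle}

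We identify the plane with $\C$, and take $\ell=1$ unless stated otherwise. Smooth curves are understood to be regular.

\subsection{The group $G$}\label{subsec:group}
Let $\D$ be the Poincar\'e disk of curvature $-1$, and let $G\cong\widetilde{\SL}(2,\R)$ be the universal cover of its group of orientation preserving isometries. Besides acting on $\D$, the group $G$ acts faithfully on the line $\R$, which covers $\p\D$ by $\phi\mapsto e^{i\phi}$. Its center is generated by $\z(\phi)=\phi+2\pi$. We write $g<h$ if $g(\phi)<h(\phi)$ for all $\phi$, and similarly for $g\le h$. These relations are invariant under left and right multiplication.

We regard the Lie algebra as the span of the vector fields $\p_\phi$, $\cos\phi\,\p_\phi$, $\sin\phi\,\p_\phi$. Then $\exp$ is the time one flow, $\Ad$ is push-forward, and $g^{-1}\dot g=(\dot g/g')\,\p_\phi$ for a path in $G$. For $X\in\D$ and $\xi\in\R$, put
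\begin{equation}\label{eq:RN}
R_X=\frac{|e^{i\phi}-X|^2}{1-|X|^2}\,\p_\phi,\qquad N_\xi=|e^{i\phi}-e^{i\xi}|^2\,\p_\phi .
\end{equation}
The element $\rot_X(\alpha)=\exp(\alpha R_X)$ is the rotation about $X$ by the angle $\alpha$. The map $X\mapsto R_X$ is equivariant, and identifies $\D$ with the hyperboloid model of the hyperbolic plane. The coefficient of $R_X$ has mean value $\cosh\dist(0,X)$.

The field $N_\xi$ generates the parabolic transformations fixing $\xi$, and $\Ad_gN_\xi$ is a positive multiple of $N_{g(\xi)}$. Its flow moves the point $0\in\D$ with initial velocity $-ie^{i\xi}$.

We shall be concerned with the open, conjugation invariant subset
\[
\cO=\{g\in G\mid g>\id,\ \text{and } g(\phi)<\phi+2\pi\text{ for some }\phi\}.
\]
By the classification of conjugacy classes in $G$ (see \cite[Section 3.2]{AM}), its elements fall into three types, according to the value of $\mu(g)=\max_\phi(g(\phi)-\phi)$.
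\begin{enumerate}
\item[(i)] If $\mu(g)<2\pi$, then $g=\rot_X(\alpha)$ is \emph{elliptic}, with angle $\alpha=\alpha(g)\in(0,2\pi)$.
\item[(ii)] If $\mu(g)=2\pi$, then $g$ is \emph{parabolic}. These elements form one conjugacy class, and we put $\alpha(g)=2\pi$.
\item[(iii)] If $\mu(g)>2\pi$, then $g$ is \emph{hyperbolic}, and $\z^{-1}g$ has fixed points in $\R$. There is one such class for each translation length $\lambda(g)>0$.
\end{enumerate}
Define a continuous class function $\e\colon\cO\to\R$ by
\[
\e(g)=-(2\pi-\alpha(g))^2\ \text{ in cases (i), (ii)},\qquad \e(g)=\lambda(g)^2\ \text{ in case (iii)}.
\]

\subsection{The bicycle equation}
Let the front end of the bicycle follow a piecewise smooth path $\Gamma(s)$, and let the rear end be at $\Gamma+e^{i\phi}$. The velocity of the rear end is a real multiple of $e^{i\phi}$ if and only if
\begin{equation}\label{eq:bicycle}
\phi'=\operatorname{Im}\big(e^{i\phi}\,\overline{\Gamma'}\big).
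\end{equation}
If $s$ is arc length and $\Gamma'=e^{i\theta}$, this reads $\phi'=\sin(\phi-\theta)$. The right hand side lies in the Lie algebra of $G$. Hence the map from the initial to the final value of $\phi$ is an element $P_\Gamma\in G$, which we call the \emph{transport} along $\Gamma$. The transport along $\Gamma_1$ followed by $\Gamma_2$ is $P_{\Gamma_2}P_{\Gamma_1}$. For a closed curve, $P_\Gamma$ is the \emph{lifted monodromy}; a change of base point conjugates it.

Let $P_s$ be the transport up to time $s$. The curve $P_s^{-1}(0)\in\D$ is the \emph{development} of $\Gamma$. In terms of $\zeta=e^{i\phi}$, equation \eqref{eq:bicycle} becomes $2\zeta'=\overline{\Gamma'}\zeta^2-\Gamma'$. It follows that a ray of direction $e^{i\xi}$ develops, with unit speed, onto the geodesic from $0$ to $e^{i\xi}$. Likewise, a polygon develops onto a geodesic polygon with the same sides and angles.

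By convergence of paths we mean uniform convergence with uniformly bounded derivatives, for suitable parametrizations. The derivatives then converge weakly. Since \eqref{eq:bicycle} is linear in $\Gamma'$, the transport is continuous under such limits, and so is the signed area of a closed path.

\begin{example}\label{ex:circle}
For the circle $\Gamma(s)=re^{is/r}$, the function $b=\phi-s/r$ satisfies $b'=-(1/r+\cos b)$. Therefore
\[
P_\Gamma=\z\,\exp\big(-2\pi(1+r\cos\phi)\p_\phi\big)\in\cO,\qquad \e(P_\Gamma)=4\pi^2(r^2-1).
\]
For $r<1$, this is a rotation by the angle
\begin{equation}\label{eq:m}
m(r)=2\pi\big(1-\sqrt{1-r^2}\big)=\pi r^2+O(r^4)
\end{equation}
about a point at distance $\operatorname{artanh}r$ from $0$.
\end{example}

\subsection{Variation of the monodromy}
Let $\Gamma_t(s)$, $0\le s\le1$, be a smooth family of closed piecewise smooth curves, with signed areas $A_t$. Let $Q_t$ be the transport along the path of base points $t\mapsto\Gamma_t(0)$, and let $\Phi_{s,t}$ be $Q_t$ followed by the transport along $\Gamma_t|_{[0,s]}$. Put
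\[
g_t=Q_t^{-1}P_{\Gamma_t}Q_t,\qquad X(s,t)=\Phi_{s,t}^{-1}(0)\in\D,\qquad \nu=\det(\p_t\Gamma,\p_s\Gamma).
\]
For a positively oriented Jordan curve, $\nu>0$ means that the curve moves outward.

\begin{proposition}\label{prop:variation}
We have
\begin{equation}\label{eq:variation}
\dot A_t=\int_0^1\nu\,ds,\qquad g_t^{-1}\dot g_t=\int_0^1\nu\,R_{X(s,t)}\,ds .
\end{equation}
In particular, if $\nu\ge0$ and $\dot A_t>0$, then $\dot g_t(\phi)>0$ for all $\phi$.
\end{proposition}

\begin{proof}
The first formula is standard. For the second, consider on $\C\times\R$ the 1-forms
\[
\omega=d\phi-\sin\phi\,dx+\cos\phi\,dy,\qquad \vartheta=\cos\phi\,dx+\sin\phi\,dy .
\]
The bicycle equation is $\omega=0$, and $d\omega=\vartheta\wedge\omega-dx\wedge dy$. Fix $\phi_0$, and pull these forms back by $(s,t)\mapsto(\Gamma_t(s),\Phi_{s,t}(\phi_0))$. Then $\omega(\p_s)=0$. The function $n=\omega(\p_t)$ vanishes for $s=0$ and satisfies
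\[
\p_sn=\vartheta(\p_s)\,n+\nu .
\]
Differentiating \eqref{eq:bicycle} with respect to $\phi_0$ shows that $J=\Phi_{s,t}'(\phi_0)$ satisfies $\p_sJ=\vartheta(\p_s)J$. Hence $\p_s(n/J)=\nu/J$.

Since $\Phi_{1,t}=Q_tg_t$, and $Q_t$ is the transport along the path of end points as well, the value of $n/J$ at $s=1$ is $\dot g_t(\phi_0)/g_t'(\phi_0)$. On the other hand, $1/J$ is the coefficient at $\phi_0$ of $\Ad_{\Phi_{s,t}^{-1}}R_0=R_{X(s,t)}$. Integration over $s$ gives the result.
\end{proof}

\section{Area and monodromy of Jordan curves}\label{sec:jordan}

\subsection{The classification}
Consider the subset
\[
\cU=\{(A,g)\in(0,\infty)\times\cO\mid g\text{ is hyperbolic, or }A<\alpha(g)\}.
\]
It is open, since $\alpha$ tends to $2\pi$ as an elliptic element of $\cO$ approaches a parabolic one.

\begin{theorem}\label{th:main}
Let $A>0$ and $P\in G$. There is a smooth, positively oriented Jordan curve with enclosed area $A$ and with lifted monodromy conjugate to $P$ if and only if $(A,P)\in\cU$.
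\end{theorem}

Necessity is Proposition \ref{prop:necessary} below, and sufficiency will be proved in Section \ref{sec:construction}. Restoring the length of the bicycle, we obtain:

\begin{corollary}
The monodromy of a bicycle of length $\ell$ along a smooth Jordan curve enclosing an area $A\ge2\pi\ell^2$ is hyperbolic. For every $0<A<2\pi\ell^2$, there is a smooth Jordan curve enclosing the area $A$ whose monodromy is elliptic.
\end{corollary}

\subsection{The area bound}

\begin{proposition}\label{prop:necessary}
If $\Gamma$ is a smooth, positively oriented Jordan curve enclosing the area $A$, then $(A,P_\Gamma)\in\cU$.
\end{proposition}

\begin{proof}
Identify the region bounded by $\Gamma$ with the closed unit disk by an orientation preserving diffeomorphism, and let $\Gamma_t$ correspond to the circle of radius $t\in[0,1]$. Then $\nu>0$ for $t>0$. By Proposition \ref{prop:variation}, $g_t$ increases strictly from $g_0=\id$ to a conjugate $g_1$ of $P_\Gamma$. Thus $P_\Gamma>\id$.

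Sweeping out the annulus between $\Gamma$ and a large circle in the same way, we see that $P_\Gamma$ is smaller than a conjugate of the lifted monodromy of that circle. By Example \ref{ex:circle}, it follows that $P_\Gamma(\phi)<\phi+2\pi$ for some $\phi$. Hence $P_\Gamma\in\cO$.

Suppose that $P_\Gamma$ is not hyperbolic, so that $g_1\le\z$. For $0<t<1$ we then have $\id<g_t<\z$, and so $g_t=\rot_{Y_t}(\alpha_t)$ with $0<\alpha_t<2\pi$. To compute $\dot\alpha_t$ at a given time, conjugate by a fixed element so that $Y_t=0$. The fields $\cos\phi\,\p_\phi$ and $\sin\phi\,\p_\phi$ are then tangent to the conjugacy class of $g_t$, and hence $\dot\alpha_t$ is the mean value of the coefficient of $g_t^{-1}\dot g_t$. By \eqref{eq:variation},
\[
\dot\alpha_t=\int_0^1\nu\,\cosh\dist\big(Y_t,X(s,t)\big)\,ds>\int_0^1\nu\,ds=\dot A_t .
\]
The inequality is strict because $X(s,t)$ is not constant in $s$. Since $\alpha_t\to0$ for $t\to0$ and $\alpha_t\to\alpha(P_\Gamma)$ for $t\to1$, we conclude that $A<\alpha(P_\Gamma)$.
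\end{proof}

\begin{remark}
Since $P_\Gamma\in\cO$, the bicycle makes exactly one full turn along each closed rear track, for every Jordan curve $\Gamma$.
\end{remark}

\section{Close-to-convex curves and Hill operators}\label{sec:hill}

Throughout this section, $\Gamma$ is a smooth, positively oriented Jordan curve of length $L$, parametrized by arc length. We denote its tangent angle by $\theta$, so that $\theta(s+L)=\theta(s)+2\pi$, and we write $A$ for the enclosed area and $P=P_\Gamma$.

\subsection{Menzin's threshold}

\begin{definition}\cite{Kap}
The curve $\Gamma$ is \emph{close-to-convex} if
\begin{equation}\label{eq:kaplan}
\theta(s_2)-\theta(s_1)\ge-\pi\qquad\text{for all }s_1<s_2 .
\end{equation}
\end{definition}

For example, suppose that $\Gamma$ is star-shaped with respect to an interior point $0$. Then $\arg\Gamma$ is non-decreasing and $\theta-\arg\Gamma\in[0,\pi]$, so that \eqref{eq:kaplan} holds.

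\begin{theorem}\label{th:ctc}
If $\Gamma$ is close-to-convex, then
\[
\e(P)\ge4\pi(A-\pi).
\]
In particular, $P$ is hyperbolic if $A>\pi$.
\end{theorem}

By Example \ref{ex:circle}, all circles give equality. The proof takes up the rest of this section.

We may assume that the inequality \eqref{eq:kaplan} is strict. Indeed, let $F$ be a Riemann map onto the interior of $\Gamma$; it extends to a diffeomorphism of the closures. The curve $F(re^{it})$ has tangent angle $\theta_r(t)=t+\pi/2+\arg F'(re^{it})$. For $r<1$ and $\tau>0$, the difference $\theta_r(t+\tau)-\theta_r(t)$ is therefore a Poisson average of the function $\theta_1(\cdot+\tau)-\theta_1$. This function is $\ge-\pi$ and has mean value $\tau$, so the average is $>-\pi$. Both sides of the inequality in the theorem are continuous as $r\to1$.

By periodicity, we then have $\theta(s_2)-\theta(s_1)\ge-\pi+2\epsilon$ for some $\epsilon>0$. Mollifying the non-decreasing function $s\mapsto\inf_{s'\ge s}\theta(s')-\epsilon$, we obtain a smooth function $\psi$ with
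\[
\psi'\ge0,\qquad\psi(s+L)=\psi(s)+2\pi,\qquad \chi:=\theta-\psi\in(0,\pi).
\]
We shall use the periodic functions
\[
p=\psi'+\sin\chi>0,\qquad q=\psi'-\sin\chi .
\]

\subsection{The developing map}
We recall what we need from \cite[Section 3]{AM}, with the projective line written as $\R/2\pi\Z$. A (lifted) \emph{developing map} is a smooth function $\gamma\colon\R\to\R$ with $\gamma'>0$ and $\gamma(x+1)=h(\gamma(x))$ for some $h\in G$, its lifted monodromy. It determines a 1-periodic \emph{Hill potential} $\T$: the map $\gamma$ is projectively equivalent to the ratio of two independent solutions of $u''+\T u=0$.

Developing maps into the projective line with the same lifted monodromy differ by a reparametrization commuting with $x\mapsto x+1$ \cite[Section 3.3]{AM}. Moreover, by \cite[Section 3.2]{AM}, the following classes of $h$ are realized by constant potentials:
\begin{itemize}
\item a rotation by an angle $\Theta>0$, with $4\T=\Theta^2$;
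\item a parabolic element $h\ge\id$ with fixed points in $\R$, with $\T=0$;
\item a hyperbolic element of translation length $\lambda$ with fixed points in $\R$, with $4\T=-\lambda^2$.
\end{itemize}

Returning to our curve, put $\gamma(s)=P_s^{-1}(\psi(s))$. This is the initial angle of the bicycle motion that has $\phi=\psi$ at time $s$. By \eqref{eq:bicycle},
\[
P_s'(\gamma(s))\,\gamma'(s)=\psi'-\sin(\psi-\theta)=p>0 .
\]
Furthermore, $P_{s+L}=P_sP$ gives $\gamma(s+L)=\z P^{-1}(\gamma(s))$. By a \emph{coordinate} we mean a smooth function $x(s)$ with $x'>0$ and $x(s+L)=x(s)+1$. In each coordinate, $\gamma$ is a developing map with lifted monodromy $h=\z P^{-1}$. Since $P\in\cO$, this element belongs to the list above, with $\Theta=2\pi-\alpha(P)$ in the elliptic case. We conclude:

\begin{lemma}\label{lem:constant}
There is a coordinate in which the Hill potential of $\gamma$ is the constant $\T=-\e(P)/4$.
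\end{lemma}

The next lemma computes the energy $-4\int\T\,dx$ in an arbitrary coordinate. Primes denote derivatives with respect to $s$.

\begin{lemma}\label{lem:energy}
Let $x$ be a coordinate, and write $x'=p\,e^{k}$. The Hill potential of $\gamma$ in this coordinate satisfies
\[
-4\int_0^1\T\,dx=\int_0^Le^{-k}\Big(\frac{(k'+\cos\chi)^2}{p}-q\Big)ds .
\]
\end{lemma}

\begin{proof}
For a solution $\phi$ of \eqref{eq:bicycle}, the difference $b=\psi-\phi$ satisfies $b'=\psi'+\sin(\chi+b)$. Hence $y=-\cot(b/2)$ satisfies
\[
2y'=p\,y^2-2y\cos\chi+q .
\]
Put $c=e^{-k}(k'+\cos\chi)/p$ and $v=e^{-k}y-c$. The equation becomes
\[
2\frac{dv}{dx}=v^2+4\T,\qquad\text{where}\quad 4\T:=\frac{q\,e^{-2k}}{p}-c^2-2\frac{dc}{dx}.
\]
Its solutions are $v=-2u_x/u$ with $u_{xx}+\T u=0$. This identifies the bicycle motions projectively with the lines of solutions $u$. The solution $u$ vanishes at $x$ exactly when $b\in2\pi\Z$ there, that is, when the motion has initial angle $\gamma(x)$ modulo $2\pi$. Thus $\gamma$ is projectively equivalent to the ratio of two independent solutions, and $\T$ is its Hill potential. Now integrate, using $dx=p\,e^k\,ds$.
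\end{proof}

\subsection{A lower bound for the energy}
We use the following isoperimetric inequality of Topping \cite{Top1,Top2}. Consider a smooth Riemannian metric on a closed disk, with area $a$, boundary length $\Lambda$ and Gauss curvature $K$. Let $K^*\colon[0,a]\to\R$ be the non-increasing rearrangement of $K$ with respect to area. Then
\begin{equation}\label{eq:topping}
4\pi a\le\Lambda^2+2\int_0^a(a-\tau)\,K^*(\tau)\,d\tau .
\end{equation}

\begin{proposition}\label{prop:energy}
In every coordinate, the Hill potential of $\gamma$ satisfies
\[
-4\int_0^1\T\,dx\ge4\pi(A-\pi).
\]
\end{proposition}

\begin{proof}
The map $(s,t)\mapsto\Gamma(s)+te^{i\psi(s)}$ parametrizes a collar of $\Gamma$, with $t>0$ on the outside. In this collar, the Euclidean metric is
\begin{equation}\label{eq:metric}
(dt+\cos\chi\,ds)^2+f^2\,ds^2
\end{equation}
with $f$ equal to $f_0=\sin\chi+t\psi'$. Any metric of the form \eqref{eq:metric} has curvature $-f_{tt}/f$. Attach to the region bounded by $\Gamma$ the cylinder $(\R/L\Z)\times[0,\infty)$, with the metric \eqref{eq:metric} for
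\[
f=\sin\chi\cosh t+\psi'\sinh t=\tfrac12\big(pe^t-qe^{-t}\big)>0 .
\]
The resulting surface has curvature $0$ on a region of area $A$, and curvature $-1$ elsewhere.

Let $k$ be as in Lemma \ref{lem:energy}. For large $T$, consider the disk bounded by the curve $t=T+k(s)$, with area $a$ and boundary length $\Lambda$. The metric is not smooth along $t=0$, but $f-f_0=O(t^2)$. Multiplying $f-f_0$ by a cutoff function of $t/\epsilon$, we therefore obtain smooth metrics of uniformly bounded curvature, which differ from the given one only for $0\le t\le\epsilon$. Letting $\epsilon\to0$ in \eqref{eq:topping} gives $\Lambda^2\ge4\pi a+(a-A)^2$. In terms of $Z=a-A+2\pi$, this says that
\begin{equation}\label{eq:deficit}
\Lambda^2-Z^2\ge4\pi(A-\pi).
\end{equation}
Since $f=f_{tt}$ and $\int_0^Lf_t(s,0)\,ds=2\pi$, we have
\[
Z=\int_0^Lf_t\,ds,\qquad\Lambda=\int_0^L\sqrt{f^2+(k'+\cos\chi)^2}\,ds,
\]
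with the integrands evaluated at $t=T+k(s)$. Using $f-f_t=-qe^{-t}$ and $\int_0^Lpe^k\,ds=1$, we find
\begin{align*}
\Lambda+Z&=e^T+O(e^{-T}),\\
\Lambda-Z&=e^{-T}\int_0^Le^{-k}\Big(\frac{(k'+\cos\chi)^2}{p}-q\Big)ds+O(e^{-3T}).
\end{align*}
Let $T\to\infty$ in \eqref{eq:deficit}, and apply Lemma \ref{lem:energy}.
\end{proof}

Theorem \ref{th:ctc} follows by applying Proposition \ref{prop:energy} to the coordinate of Lemma \ref{lem:constant}.

\begin{corollary}
Suppose that $\Gamma$ is star-shaped with respect to an interior point. There is a length $\ell_0\ge\sqrt{A/\pi}$ such that the monodromy of a bicycle of length $\ell$ is hyperbolic for $\ell<\ell_0$, parabolic for $\ell=\ell_0$, and elliptic for $\ell>\ell_0$.
\end{corollary}

\begin{proof}
Take the point to be $0$. The monodromy for length $\ell$ is that of the unit bicycle along $\Gamma_t=t\Gamma$, with $t=1/\ell$. This family has $\nu\ge0$, so $\mu(g_t)$ increases strictly and continuously from $0$, by Proposition \ref{prop:variation}. By Theorem \ref{th:ctc}, it exceeds $2\pi$ when $t^2A>\pi$.
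\end{proof}

\section{Construction via finger moves}\label{sec:construction}

We now prove that all pairs in $\cU$ occur. The \emph{data} of a closed path are its signed area and its lifted monodromy, regarded as a point of $\R\times G$.

\subsection{Admissible polygons}
Fix $0<\delta<\pi/2$, and let $S$ be the closed sector $|\arg z|\le\delta$ with vertex $0$. We refer to the rays of angles $\delta$ and $-\delta$ as its upper and lower edge.

\begin{definition}
A positively oriented simple closed polygon $\Gamma$, based at $0$, is \emph{admissible} if the closed region bounded by $\Gamma$ meets $S$ only in $0$. We denote by $\cS_\delta\subset\R\times G$ the closure of the set of data of admissible polygons.
\end{definition}

Small triangles show that $(0,\id)\in\cS_\delta$. By Proposition \ref{prop:necessary} and continuity, every $(A,M)\in\cS_\delta$ satisfies $M\ge\id$. Suppose that in addition
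\begin{equation}\label{eq:room}
M(\delta)<2\pi-\delta .
\end{equation}
Then $\eta=M^{-1}(2\pi-\delta)$ lies in $(\delta,2\pi-\delta]$. Let $\Psi_M(X)\in(0,2\pi)$ be the angle under which the arc $[\delta,\eta]$ of $\p\D$ is seen from $X\in\D$. That is,
\begin{equation}\label{eq:Psi}
\rot_X\big(\Psi_M(X)\big)(\delta)=\eta .
\end{equation}
The level sets of $\Psi_M$ are the circular arcs joining $e^{i\delta}$ to $e^{i\eta}$, so the sets $\{\Psi_M>c\}$ are connected. The function $\Psi_M$ tends to $2\pi$ at the interior points of the arc $[\delta,\eta]$.

The following proposition is the main step. It allows us to add a disk to the enclosed region, and to choose the center of the rotation which it contributes.

\begin{proposition}\label{prop:adddisk}
Let $(A,M)\in\cS_\delta$ satisfy \eqref{eq:room}. Let $0<r<1$, and let $m=m(r)$ be given by \eqref{eq:m}. If $X\in\D$ satisfies $\Psi_M(X)>2m$, then
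\[
\big(A+\pi r^2,\ M\,\rot_X(m)\big)\in\cS_\delta .
\]
\end{proposition}

The proof is given in the next two subsections. The hypotheses are open conditions on $M$, and $\cS_\delta$ is closed. We may therefore assume that $(A,M)$ are the data of an admissible polygon $\Gamma$, bounding a closed region $\Omega$. Note also that the hypothesis on $X$ implies $m<\pi$.

\subsection{Tethered disks}
Let $W$ be a closed round disk of radius $r$, disjoint from $S\cup\Omega$. A \emph{tether} for $W$ is a simple polygonal arc $\sigma$ from $0$ to a point of $\p W$, such that
\begin{itemize}
\item apart from its end points, $\sigma$ is disjoint from $S\cup\Omega\cup W$;
\item $\sigma$ leaves $0$ between the upper edge of $S$ and the first edge of $\Gamma$, and meets $\p W$ at a right angle.
\end{itemize}
Consider the loop that follows $\sigma$, runs once around $W$ in the positive sense, and returns along $\sigma$. By Example \ref{ex:circle}, its transport has the form
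\[
w=P_\sigma^{-1}P_{\p W}P_\sigma=\rot_{Y(\sigma)}(m),
\]
where $Y(\sigma)\in\D$ is at distance $\operatorname{artanh}r$ from $P_\sigma^{-1}(0)$.

This loop, followed by $\Gamma$, is a limit of admissible polygons. To see this, thicken $\sigma$ on its left side to a thin strip joining $W$ to $\Omega$, and approximate $\p W$ by polygons. Consequently
\begin{equation}\label{eq:attach}
\big(A+\pi r^2,\ M\,\rot_Y(m)\big)\in\cS_\delta\qquad\text{for all }Y\in\cY,
\end{equation}
where $\cY\subset\D$ is the closure of the set of points $Y(\sigma)$, for all tethers $\sigma$ of $W$.

We choose $W$ as follows. Take $\delta'\in(\delta,\eta)$ so close to $\delta$ that the sector $\delta\le\arg z\le\delta'$ meets $\Omega$ only in $0$. Center $W$ far out on the ray of angle $\delta'$. The segment of this ray from $0$ to $\p W$ is a tether $\sigma$, and $Y(\sigma)\to e^{i\delta'}$ as $W$ recedes. Hence $\Psi_M(Y(\sigma))\to2\pi$, and we may fix $W$ in such a way that
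\begin{equation}\label{eq:nonempty}
\cY\cap\{\Psi_M>2m\}\neq\emptyset .
\end{equation}

\subsection{Finger moves}
For $Y\in\D$, define four angles
\[
u_1=\delta,\qquad u_2=\rot_Y(m)(\delta),\qquad u_3=\rot_Y(-m)(\eta),\qquad u_4=\eta .
\]
For $a\in\R$ and $j=1,\dots,4$, let $F_j^a\colon\D\to\D$ be the smooth map
\[
F_j^a(Y)=\exp\big((-1)^ja\,N_{u_j(Y)}\big)\,Y .
\]

\begin{lemma}\label{lem:finger}
For $a\ge0$, each of the maps $F_j^a$ takes $\cY$ into itself.
\end{lemma}

\begin{proof}
By continuity, it suffices to consider $a>0$ and $Y=Y(\sigma)$ for a tether $\sigma$. Put $w=\rot_Y(m)$, and let $V$ be the complement of $S\cup\Omega\cup\sigma\cup W$ in the plane.

The boundary of $V$ is traced by the following walk, which has $V$ on its right. Come in from infinity along the upper edge of $S$. Go out along the right side of $\sigma$, around $W$, and back along the left side of $\sigma$. Then go around $\Gamma$, and leave along the lower edge of $S$. Any compact portion of this walk can be pushed slightly into $V$, so that it becomes a simple arc.

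We consider four such portions $\beta_j$. Each starts at the initial point of $\sigma$, on one of its two sides. It follows the walk forward or backward until it reaches an edge of $S$, and then continues along that edge for a distance $T$. The part before the edge is a loop at $0$, whose transport we denote by $C_j$:
\[
\begin{array}{c|c|c|c|c}
j&\text{side of }\sigma&\text{direction}&\text{angle $\xi_j$ of the edge}&C_j\\ \hline
1&\text{right}&\text{backward}&\delta&\id\\
2&\text{left}&\text{backward}&\delta&w^{-1}\\
3&\text{right}&\text{forward}&2\pi-\delta&Mw\\
4&\text{left}&\text{forward}&2\pi-\delta&M
\end{array}
\]
In each case $C_j^{-1}(\xi_j)=u_j(Y)$.

Let $D$ be a disk of small radius $\rho$ which touches $S$ from outside at the end point of $\beta_j$. For large $T$, it is disjoint from the bounded set $\Omega\cup\sigma\cup W$. The loop that follows $\beta_j$, runs positively around $D$, and returns along $\beta_j$ has transport
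\[
g=C_j^{-1}\,\rot_{X'}(m(\rho))\,C_j .
\]
Here $X'$ is at distance $\operatorname{artanh}\rho$ from the point $e^{i\xi_j}\tanh(T/2)$. Let $T\to\infty$ and $\rho\to0$ in such a way that $m(\rho)/(1-|X'|^2)$ tends to a prescribed number $a'>0$. Then $X'\to e^{i\xi_j}$, and \eqref{eq:RN} shows that $m(\rho)R_{X'}\to a'N_{\xi_j}$. For a suitable choice of $a'$, we thus have
\begin{equation}\label{eq:limit}
g\to\exp\big(aN_{u_j(Y)}\big).
\end{equation}

Now fix $T$ and $\rho$. Move the starting point of $\beta_j$ slightly along $\sigma$, and push the rest of $\beta_j\cup D$ slightly into $V$. Replace a short arc of $\sigma$ around the starting point by the boundary of a thin polygonal neighborhood of $\beta_j\cup D$ in $V$. The result $\sigma'$ is again a tether. It runs around $D$ positively if $\beta_j$ starts on the right side of $\sigma$, that is, for odd $j$, and negatively for even $j$.

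As the displacement and the width of the neighborhood tend to zero, $P_{\sigma'}$ therefore converges to $P_\sigma g$ for odd $j$, and to $P_\sigma g^{-1}$ for even $j$. Accordingly, $Y(\sigma')$ converges to $g^{-1}Y$ or to $gY$, and this limit lies in $\cY$. Since $\cY$ is closed, \eqref{eq:limit} gives $F_j^a(Y)\in\cY$.
\end{proof}

\begin{lemma}\label{lem:open}
If $Y\in\cY$ and $\Psi_M(Y)>2m$, then $\cY$ contains a neighborhood of $Y$.
\end{lemma}

\begin{proof}
Write $\Psi=\Psi_M(Y)$. Apply an isometry taking $Y$ to $0$ and $u_1$ to the angle $0$. The four angles $u_j$ become
\[
0<m<\Psi-m<\Psi,
\]
where $\Psi<2\pi$. Let $\zeta_1,\dots,\zeta_4$ be the corresponding points of the unit circle. By Section \ref{subsec:group}, the initial velocity $v_j$ of the curve $a\mapsto F_j^a(Y)$ is a positive multiple of $(-1)^{j+1}i\zeta_j$.

The chords $\zeta_1\zeta_3$ and $\zeta_2\zeta_4$ cross. Writing their common point as a convex combination in two ways, we obtain a relation $\sum c_jv_j=0$ with all $c_j>0$. Also, the $v_j$ span the plane. Adding multiples of this relation to a linear right inverse of $(a_j)\mapsto\sum a_jv_j$, we find continuous, positively homogeneous functions $a_j(v)\ge0$ with $\sum a_j(v)v_j=v$. Then
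\[
F_1^{a_1(v)}\circ\dots\circ F_4^{a_4(v)}(Y)=v+O(|v|^2).
\]
By a degree argument, the image of this map contains a neighborhood of $Y=0$. By Lemma \ref{lem:finger}, the image lies in $\cY$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:adddisk}]
The intersection of $\cY$ with the connected set $\{\Psi_M>2m\}$ is relatively closed by definition, non-empty by \eqref{eq:nonempty}, and open by Lemma \ref{lem:open}. Hence $X\in\cY$, and \eqref{eq:attach} applies.
\end{proof}

\subsection{Products of rotations}

\begin{proposition}\label{prop:products}
Let $P=\rot_{X_1}(\alpha_1)\cdots\rot_{X_n}(\alpha_n)$, with all $\alpha_i>0$. If $P(\delta)<2\pi-\delta$, then $(\alpha_1+\dots+\alpha_n,\,P)\in\cS_\delta$.
\end{proposition}

\begin{proof}
The partial products are $\le P$, so they satisfy \eqref{eq:room}. By induction, starting from $(0,\id)$, it suffices to prove the following: if $(A,M)\in\cS_\delta$ and $\alpha>0$, and if $M\rot_X(\alpha)$ satisfies \eqref{eq:room}, then $(A+\alpha,M\rot_X(\alpha))\in\cS_\delta$.

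By \eqref{eq:Psi}, the hypothesis means that $\alpha<\Psi_M(X)$. Let $N$ be so large that $m=\alpha/N$ satisfies $2m<\Psi_M(X)-\alpha$, and define $r$ by $m(r)=m$. For $0\le i<N$, the element $M_i=M\rot_X(im)$ satisfies \eqref{eq:room}, and
\[
\Psi_{M_i}(X)=\Psi_M(X)-im>2m .
\]
Applying Proposition \ref{prop:adddisk} $N$ times, we get $(A+N\pi r^2,\,M\rot_X(\alpha))\in\cS_\delta$. By \eqref{eq:m}, $N\pi r^2\to\alpha$ as $N\to\infty$.
\end{proof}

\begin{remark}
The case $n=1$, $X_1=0$ already disproves Menzin's conjecture, and shows that the constant $2\pi$ is optimal. For $0<\alpha<2\pi-2\delta$, it gives Jordan curves whose area is arbitrarily close to $\alpha$, and whose monodromy is arbitrarily close to the rotation by $\alpha$.
\end{remark}

\begin{proposition}\label{prop:dense}
If $(A,P)\in\cU$ and $P(\delta)<2\pi-\delta$, then $(A,P)\in\cS_\delta$.
\end{proposition}

\begin{proof}
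The condition on $P(\delta)$ is open. By Proposition \ref{prop:products}, it therefore suffices to show that $P$ is a limit of products of rotations whose angles are positive and add up to $A$. This property depends only on the conjugacy class of $P$.

Suppose first that $A<2\pi$. For points $X,X'$ at distance $d$, the image of $\rot_X(A/2)\rot_{X'}(A/2)$ in $\SL(2,\R)$ has half-trace
\[
\cos^2(A/4)-\sin^2(A/4)\cosh d .
\]
This decreases from $\cos(A/2)$ to $-\infty$ as $d$ runs from $0$ to $\infty$, and the product is never central. By continuity, the product passes through the elliptic classes of all angles in $(A,2\pi)$, then through the parabolic class of $\cO$, and then through all hyperbolic classes of $\cO$. This proves the claim for $A<2\pi$.

If $A\ge2\pi$, then $P$ is hyperbolic. By the first case, $P$ is a product of rotations with total angle $\pi$. The image of $\Ad_{P^{-1}}-1$ is spanned by the fields $N_\xi$ for the two end points of the axis of $P$, so it contains $R_X$ for any point $X$ on the axis. Choose $E$ with $\Ad_{P^{-1}}E-E=R_X$. The conjugates $g_t=\exp(tE)P\exp(-tE)$ satisfy
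\[
g_t^{-1}\dot g_t=R_{X_t},\qquad X_t=\exp(tE)X .
\]
Hence $g_t$ is the limit, for $N\to\infty$, of the products
\[
P\,\rot_{X_{t/N}}(t/N)\,\rot_{X_{2t/N}}(t/N)\cdots\rot_{X_t}(t/N).
\]
Taking $t=A-\pi$ completes the proof.
\end{proof}

\subsection{Exact realization}
It remains to pass from limits to actual curves. As for the monodromy of developing maps \cite[Section 3.5]{AM}, the point is the existence of local sections.

\begin{lemma}\label{lem:section}
Let $\Delta_0$ be a positively oriented triangle, based at a vertex. There is a smooth family of simple closed curves $\Delta_b$, for $b$ in a closed ball $B\subset\R^4$ about $0$, whose data $(a_b,g_b)$ define a diffeomorphism from $B$ onto a neighborhood of $(a_0,g_0)$. The curves $\Delta_b$ agree with $\Delta_0$ on a fixed neighborhood of the vertices, and are smooth elsewhere.
\end{lemma}

\begin{proof}
Consider variations supported in the open edges. By \eqref{eq:variation}, the resulting variations of the data are the integrals $\int\nu(s)\,(1,R_{X(s)})\,ds$, where $X(s)$ is the development of $\Delta_0$. If these did not span a four-dimensional space, all $R_{X(s)}$ would lie in one affine plane. A plane section of the hyperboloid that contains a geodesic segment is a geodesic. But the development contains two geodesic segments meeting at an angle, a contradiction. The lemma now follows from the inverse function theorem.
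\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{th:main}]
Let $(A,P)\in\cU$. After conjugation we may assume that $P(0)<2\pi$. Choose $\delta$ so small that $P(\delta)<2\pi-\delta$.

Take a small triangle $\Delta_0$ based at the vertex $0$, and otherwise contained in the interior of $S$. Let $\Delta_b$ be as in Lemma \ref{lem:section}, with $B$ so small that these curves also lie in $\{0\}\cup\operatorname{int}S$. Since $\cU$ is open, the pair $(A-a_0,Pg_0^{-1})$ satisfies the hypotheses of Proposition \ref{prop:dense} if the triangle is small enough. It is therefore the limit of the data of a sequence of admissible polygons $\Gamma_n$.

Traverse first $\Delta_b$ and then $\Gamma_n$. These two loops bound regions that meet only in $0$. Separate the two passages through $0$ so that the regions merge, and round off all corners. This gives smooth, positively oriented Jordan curves $\Gamma_{n,b}$.

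The modifications can be chosen independent of $b$, and as small as we please for each $n$. Hence we can arrange that the data of $\Gamma_{n,b}$, taken at a base point near $0$, are continuous in $b$ and converge uniformly on $B$, as $n\to\infty$, to
\[
\big(A-a_0+a_b,\ Pg_0^{-1}g_b\big).
\]
The limit is a diffeomorphism from $B$ onto a neighborhood of $(A,P)$, and takes $0$ to $(A,P)$. By a degree argument, for large $n$ there is some $b\in B$ for which $\Gamma_{n,b}$ has data exactly $(A,P)$.
\end{proof}

\end{document}
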